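# The characterization of the spectral Lie operad without Goodwillie calculus

Claude

*Autonomous unpublished manuscript*

## 1. Statement and context

"Category" means ∞-category. "Monoidal" means nonunital symmetric monoidal, and monoidal functors are strong unless called lax or oplax. An unqualified "coalgebra" is a nonunital cocommutative coalgebra. Large functor categories are formed in a larger universe.

Let $\mathcal O$ be a reduced operad in spectra, so $\mathcal O_0=0$ and $\mathcal O_1=\mathbb S$. Let $Q=B\mathcal O$ be its bar cooperad, and put
$$\mathcal A=\mathrm{Alg}_{\mathcal O}(\mathrm{Sp}),\qquad \mathcal D=\mathrm{coAlg}^{\mathrm{dp,nil}}_{Q}(\mathrm{Sp}).$$
Write $F:\mathrm{Sp}\to\mathcal A$ for the free functor, $L=\cot_{\mathcal O}:\mathcal A\to \mathrm{Sp}$ for the cotangent fiber, and $V:\mathcal D\to\mathrm{Sp}$ for the forgetful functor.

**Theorem.** *The following are equivalent.*

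1. *$\mathcal O$ is equivalent to the spectral Lie operad $\mathbb L$.*
2. *$Q$ is equivalent to the cooperad $\mathbf{Com}^\vee$.*
3. *$F:(\mathrm{Sp},\otimes)\to(\mathcal A,\wedge)$ admits a monoidal structure.*
4. *$L:(\mathcal A,\wedge)\to(\mathrm{Sp},\otimes)$ admits a monoidal structure.*
5. *$V:(\mathcal D,\wedge)\to(\mathrm{Sp},\otimes)$ admits a monoidal structure.*
6. *There is an equivalence $L(FX\wedge FY)\simeq X\otimes Y$ of functors $\mathrm{Sp}\times\mathrm{Sp}\to\mathrm{Sp}$.*

*When they hold, the smash product on $\mathcal A$ is associative and preserves colimits in each variable.*

**Previous work.** The equivalence of (1)–(5) is the title theorem of Blans and Heuts [BH, Theorem C]. Theirs is the only proof I know, although I could not search the later literature. It uses:

- the Blans–Blom chain rule, as a functor to a Morita $(\infty,2)$-category;
- two further properties of derivatives, deferred to a separate paper;
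- the operad structures on the derivatives of the identity of pointed spaces and of $\mathcal A$;
- the Koszul duality equivalence for left modules;
- Heine's theorem on lax monoidal comonads.

**What is new.** The proof below uses none of these. Two short arguments replace them.

- Stabilization makes $L$ monoidal, and an inverse limit along a squaring map then makes $F$ monoidal (§4).
- A comultiplication involves only maps into tensor powers. For such targets, natural transformations are the same as maps of symmetric sequences. So a coalgebra structure on $L$ or $V$ already is a cooperad map $Q\to\mathbf{Com}^\vee$, and nothing needs to be differentiated (§5).

Condition (6), which asks for no symmetry or associativity, is also new to my knowledge.

**Borrowed ideas.** The definitions are those of [BH], who follow Raksit for $\mathbf{Com}^\vee$ and the smash product. The use of diagonals, cofree resolutions and an induction on arity also comes from [BH]. Treating right modules as functors follows Fresse. Mapping into tensor powers is suggested by Arone–Ching's dual derivatives. I recall the filtration in §5 from Gaitsgory–Rozenblyum. The squaring argument imitates the construction of Teichmüller representatives.

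## 2. Definitions and standard facts

### Algebras and modules

A *base* is a stable presentably symmetric monoidal category, with unit. A *base change* is a colimit-preserving unital symmetric monoidal functor between bases.

Symmetric sequences under Day convolution $\otimes$ form the free base on one object $\mathbf 1$, the sphere in arity one. The base change classifying an object $X$ is
$$M\longmapsto M\circ X=\bigoplus_n (M_n\otimes X^{\otimes n})_{h\Sigma_n}.$$
Composing base changes defines the composition product and its action on every base. Let $\mathsf S$ be the category of sequences vanishing in arity zero.

For $\mathcal O$-algebras over any base there are adjunctions $F\dashv\mathrm{forget}$ and $L\dashv\mathrm{triv}$, with $LF\simeq\mathrm{id}$. Limits and sifted colimits are computed on underlying objects, and every algebra is a geometric realization of free ones. Base change commutes with these four functors, and with colimits and finite products of algebras.

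Let $\mathcal R$ be the category of right $\mathcal O$-modules in $\mathsf S$. Since $-\circ\mathcal O$ is a monad in monoidal functors, $\otimes$ lifts to $\mathcal R$. For an algebra $A$ over any base, the functor
$$M\longmapsto M\circ_{\mathcal O}A=|M\circ\mathcal O^{\circ\bullet}\circ A|$$
is a sifted colimit of monoidal functors, hence monoidal. This structure is natural in $A$ and compatible with base change.

Give $\mathbf 1$ the trivial action. Then $LA=\mathbf 1\circ_{\mathcal O}A$ and $Q=\mathbf 1\circ_{\mathcal O}\mathbf 1$. Monoidally in $M$, we have
$$M\circ_{\mathcal O}\mathrm{triv}\,X\simeq (M\circ_{\mathcal O}\mathbf 1)\circ X. \tag{2.1}$$
The functor $-\circ_{\mathcal O}\mathbf 1:\mathcal R\to\mathsf S$ is left adjoint to the trivial module functor $P\mapsto P\circ\mathbf 1$. The counit is induced by the augmentation of $\mathcal O$, so it is monoidal.

### Quoted results

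**(A)** Bar and cobar are inverse equivalences between reduced operads and reduced cooperads in spectra [C; H, Theorem 3.4]. Since $\mathbb L$ is defined as the cobar construction of $\mathbf{Com}^\vee$, this gives (1)⇔(2), as in [BH]. It is not used again.

**(B)** The bar cooperad $Q$ is the coendomorphism object of $\mathbf 1\in\mathcal R$ [BCN, §3; HA, §4.7.1]. Thus cooperad maps $Q\to P$ correspond to left $P$-comodule structures on $\mathbf 1\in\mathcal R$, with $Q\to P$ adjoint to the coaction $\mathbf 1\to P\circ\mathbf 1$.

The comonad $L\,\mathrm{triv}$ is $Q\circ-$ [BCN, §3]. Hence there is a comparison functor $K:\mathcal A\to\mathcal D$ with $VK\simeq L$, and $K\,\mathrm{triv}$ is the cofree functor, compatibly with counits.

**(C)** The functor $L$ is the stabilization of $\mathcal A$: it induces $\mathrm{Sp}\otimes\mathcal A\simeq\mathrm{Sp}$ in $\mathrm{Pr}^{\mathrm L}$. This goes back to Basterra–Mandell; see [H, Proposition 6.3].

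**(D)** We use the Barr–Beck theorem [HA, 4.7.3.5] and the following general facts.

- The functor $\mathrm{Sp}\otimes-$ is a symmetric monoidal localization of $\mathrm{Pr}^{\mathrm L}$ onto the stable categories, and $\mathrm{Sp}$ is the initial base [HA, §4.8.2].
- A nonunital commutative algebra with a unit up to homotopy extends to a unital commutative algebra [HA, §5.4.4].
- An adjunction whose left adjoint is monoidal, or commutes with an action, lifts to algebras, or to modules, respectively [HA, §7.3.2].
- The left adjoint of a lax monoidal functor is oplax monoidal [HHLN].
- The tensor product of counital cocommutative coalgebras is their categorical product [HA, 3.2.4.7].

### The cooperad $C=\mathbf{Com}^\vee$

Let $M\in\mathsf S$. In each arity only finitely many $M^{\otimes n}$ are nonzero, and their $\Sigma_n$-actions are induced from the trivial group. Hence
$$\prod_{n\ge1}(M^{\otimes n})^{h\Sigma_n}\simeq\bigoplus_{n\ge1}(M^{\otimes n})_{h\Sigma_n}=C\circ M,\qquad C_n=\mathbb S .$$
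This limit is therefore preserved by $-\otimes P$ and by $-\circ P$ for $P\in\mathsf S$. The first property makes it the cofree coalgebra on $M$ [HA, §3.1.3, dualized]. The second says that the forgetful–cofree adjunction commutes with the right action of $(\mathsf S,\circ)$. Its comonad is thus given by a cooperad structure on $C$. This is the definition of $\mathbf{Com}^\vee$.

The adjunction passes to right $\mathcal O$-modules, and modules in coalgebras are coalgebras in modules. The forgetful functor is comonadic, since it is conservative and tensor products preserve split totalizations. Consequently:

**(E)** Coalgebra structures on $M\in\mathcal R$ are the same as left $C$-comodule structures on $M$. The components $M\to C\circ M\to M^{\otimes n}$ of the coaction are the iterated comultiplications.

### Smash products

Let $\mathcal C$ be pointed, with finite products and finite colimits. For a nonempty finite family $(A_i)_{i\in I}$, define $\bigwedge_I A_i$ as the total cofiber of the cube
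$$S\longmapsto A_S=\prod_{i\in S}A_i,\qquad S\subseteq I.$$
In particular $A\wedge B=\mathrm{cofib}(A\vee B\to A\times B)$.

A map $\bigwedge_I A_i\to B$ is a map from this cube to the cube with $B$ at the last vertex and $0$ elsewhere. These maps are the multimorphisms of a nonunital ∞-operad $\mathcal C^\wedge$. It is the full suboperad on the arrows $0\to A$ in the Day convolution operad $\mathrm{Fun}(([1],\min),(\mathcal C,\times))$.

For each partition $E$ of $I$, composition gives an associator $\bigwedge_I A_i\to\bigwedge_{J\in E}\bigwedge_J A_j$. We call $\wedge$ *associative* if all associators are equivalences, that is, if $\mathcal C^\wedge$ is a monoidal category. Whether or not this holds, a monoidal functor to or from $(\mathcal C,\wedge)$ means a map of operads whose comparison maps are equivalences.

## 3. Three elementary lemmas

**Lemma 1.** *If the binary smash product preserves finite colimits in each variable, then $\wedge$ is associative.*

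*Proof.* For a two-block partition $I=J\sqcup J'$, the associator factors as
$$\operatorname{tcof}_{S,T}(A_S\times A_T)\to\operatorname{tcof}_{S,T}(A_S\wedge A_T)\to(\operatorname{tcof}_S A_S)\wedge(\operatorname{tcof}_T A_T),$$
where $S\subseteq J$ and $T\subseteq J'$. The cube $A_S\vee A_T$ is a wedge of two cubes, each constant in some direction, so its total cofiber vanishes. Hence the first map is an equivalence. The second is one by hypothesis.

For a partition with more blocks, divide the blocks into two groups. The claim follows from associativity of composition, induction on the number of blocks, and two-out-of-three. ∎

Let $G:\mathcal C\to\mathrm{Sp}$ preserve finite colimits. A coalgebra structure $\delta$ on $G$, for the pointwise tensor product, gives a *Künneth map*
$$\kappa_{A,B}:G(A\times B)\to GA\oplus GB\oplus(GA\otimes GB).$$
Its components are $Gp_1$, $Gp_2$ and $(Gp_1\otimes Gp_2)\delta$.

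**Lemma 2.** *If $G$ has a coalgebra structure for which $\kappa$ is an equivalence, then $G:(\mathcal C,\wedge)\to(\mathrm{Sp},\otimes)$ admits a monoidal structure. The converse holds if $\wedge$ is associative.*

*Proof.* The functor $G_+=\mathbb S\oplus G$ lifts to counital coalgebras. We have $G_+(0)=\mathbb S$, and the product comparison map of the lift is $\mathrm{id}_{\mathbb S}\oplus\kappa$. So the lift preserves finite products, and $G_+:(\mathcal C,\times)\to(\mathrm{Sp},\otimes)$ is monoidal.

Day convolution of arrows of spectra is the pushout product, for which the cofiber functor is monoidal. We obtain a map of operads
$$\mathcal C^\wedge\subseteq\mathrm{Fun}([1],\mathcal C)\xrightarrow{G_+}\mathrm{Fun}([1],\mathrm{Sp})\xrightarrow{\mathrm{cofib}}\mathrm{Sp}$$
with underlying functor $G$. Its comparison maps are
$$\textstyle\bigotimes_I GA_i\simeq\operatorname{tcof}_S G_+(A_S)\simeq\operatorname{tcof}_S G(A_S)\to G(\bigwedge_I A_i).$$
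They are equivalences because $G$ preserves finite colimits.

For the converse, evaluation at $1\in[1]$ makes the identity lax monoidal from $\wedge$ to $\times$. Its left adjoint, again the identity, is oplax monoidal from $\times$ to $\wedge$, with structure map the quotient $q:A\times B\to A\wedge B$. The diagonals therefore make every object naturally a coalgebra for $\wedge$, and a monoidal $G$ inherits a coalgebra structure.

Under $G(A\wedge B)\simeq GA\otimes GB$, the third component of $\kappa$ is $Gq$. The cofiber sequence
$$GA\oplus GB\to G(A\times B)\xrightarrow{Gq}G(A\wedge B)$$
is split by $(Gp_1,Gp_2)$, so $\kappa$ is an equivalence. ∎

Call an $\mathcal O$-algebra in $\mathbb N$-graded spectra *positive* if its weight-zero part vanishes.

**Lemma 3.** *Let $A$ be a positive algebra.*

*(a) If $LA$ is concentrated in weight $d$, then $A_d\to(LA)_d$ and $F(A_d)\to A$ are equivalences.*

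*(b) If $A$ is concentrated in weight one, then it is a trivial algebra.*

*Proof.* Let $f$ be a map of positive algebras that is an equivalence in weights below $n$. Then $f^{\otimes r}$ is an equivalence in weight $n$ for every $r\geq2$. So only arity one contributes to the weight-$n$ cofiber of $\mathcal O^{\circ k}\circ f$. Since $\mathcal O$ is reduced, these cofibers form a constant simplicial spectrum. Realizing gives
$$\mathrm{cofib}(f_n)\xrightarrow{\ \simeq\ }\mathrm{cofib}((Lf)_n). \tag{3.1}$$
By induction on weight, $L$ detects equivalences between positive algebras.

For (a), apply (3.1) inductively to $0\to A$. This shows that $A$ vanishes below weight $d$ and that $A_d\simeq(LA)_d$. So $F(A_d)\to A$ becomes an equivalence under $L$, and hence is one.

For (b), apply (3.1) to $0\to A$ with $n=1$. It shows that $A\to\mathrm{triv}\,LA\to\mathrm{triv}((LA)_1)$ is an equivalence. ∎

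## 4. Conditions (3), (4) and (6) are equivalent

Since $LF\simeq\mathrm{id}$, each of (3) and (4) implies (6). Assume (6).

### Step 1. Smash products of free algebras are free

Place $X$ and $Y$ in weight one and form the graded algebra $W=FX\wedge FY$. Taking weight zero is a base change, so $W$ is positive. Summing over the weights is also a base change, so (6) gives
$$\bigoplus_n(LW)_n\simeq X\otimes Y,$$
naturally in $X$ and $Y$.

The functor $X\otimes Y$ has endomorphism ring $\pi_0\mathbb S=\mathbb Z$, so it is indecomposable. Thus $LW$ is concentrated in a single weight, independent of $X$ and $Y$. Applying Lemma 3(a) and forgetting the grading gives a natural equivalence
$$FX\wedge FY\simeq F(X\otimes Y). \tag{4.1}$$

### Step 2. The smash product is associative

The functors $\vee$ and $\times$ on $\mathcal A$ preserve sifted colimits, so $\wedge$ does too. By (4.1), the natural map
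$$(A\wedge B)\vee(A\wedge B')\to A\wedge(B\vee B')$$
is an equivalence for free algebras. By free resolutions, it is one for all algebras. Also $A\wedge0=0$.

So $\wedge$ preserves all colimits in each variable. By Lemma 1 it is associative, and $\mathcal A$ is a nonunital commutative algebra in $\mathrm{Pr}^{\mathrm L}$.

### Step 3. The functor $L$ is monoidal

By (C) and (D), $L$ is monoidal for some monoidal structure $\boxtimes$ on $\mathrm{Sp}$ that preserves colimits in each variable. Naturally in $X$ and $Y$,
$$X\boxtimes Y\simeq L(FX\wedge FY)\simeq X\otimes Y.$$
So $\mathbb S$ is a unit up to homotopy, and (D) makes $(\mathrm{Sp},\boxtimes)$ a base with unit $\mathbb S$. The unique base change $(\mathrm{Sp},\otimes)\to(\mathrm{Sp},\boxtimes)$ preserves colimits and $\mathbb S$, so its underlying functor is the identity. This proves (4).

(The theorem on units is needed only for the new condition (6). Under (3), the composite $LF$ is already the required monoidal equivalence.)

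### Step 4. The functor $F$ is monoidal

We use the following observation.

**Lemma 4.** *Let $N$ be a nonunital commutative monoid in spaces whose multiplication is homotopic to the constant map at a point $x$. Then there is a map of nonunital commutative monoids $\ast\to N$ landing in the component of $x$.*

*Proof.* By commutativity, the squaring map $s:N\to N$ is a monoid map: it is the restriction of $\mathrm{id}+\mathrm{id}$ on the unitalization of $N$. Form the limit of monoids
$$\lim(\cdots\xrightarrow{s}N\xrightarrow{s}N).$$
On underlying spaces every transition map factors through a point, so the limit is contractible. Its projection to $N$ factors through $s$, and is the required map. ∎

The inclusion of the stable categories into $\mathrm{Pr}^{\mathrm L}$ is monoidal in our nonunital sense. It has right adjoint $\mathrm{Fun}^{\mathrm L}(\mathrm{Sp},-)$, because $\mathcal E\otimes\mathrm{Sp}\simeq\mathcal E$ for stable $\mathcal E$. By (D), the stable category
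$$\mathcal B=\mathrm{Fun}^{\mathrm L}(\mathrm{Sp},\mathcal A)$$
is a nonunital commutative algebra in $\mathrm{Pr}^{\mathrm L}$, and the counit $e:\mathcal B\to\mathcal A$, $G\mapsto G(\mathbb S)$, is monoidal. The product on $\mathcal B$ is
$$G\star H\simeq G(\mathbb S)\wedge H(-).$$
Indeed, both sides define colimit-preserving functors $\mathcal B\otimes\mathcal B\to\mathcal B$ with the same composite with $e$. In particular, $F\star F\simeq F$ by (4.1).

Let $N$ be the fiber of the map of groupoid cores $Le:\mathcal B^\simeq\to\mathrm{Sp}^\simeq$ over the unit $\mathbb S$. By Step 3 it is a nonunital commutative monoid, and $j:N\to\mathcal B^\simeq$ is a monoid map. Take $F$, with its equivalence $LF\mathbb S\simeq\mathbb S$, as base point.

*Claim: the multiplication $\mu$ of $N$ is homotopic to the constant map at $F$.*

Consider the functor
$$\mathcal A\to\mathrm{Fun}^{\mathrm L}(\mathcal B,\mathcal B),\qquad A\mapsto\big(H\mapsto A\wedge H(-)\big).$$
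It preserves colimits and has stable target, so it factors through $L$ by (C). As $LF\simeq\mathrm{id}$, we get $A\wedge H(-)\simeq FLA\wedge H(-)$, naturally in $A$ and $H$.

Taking $A=G(\mathbb S)$ gives $G\star H\simeq F\star H$, naturally in $G\in N$ and $H\in\mathcal B$. Hence, naturally in $(G,H)\in N\times N$,
$$G\star H\simeq F\star H\simeq H\star F\simeq F\star F\simeq F.$$
So $j\mu$ is constant at $F$. Therefore $\mu$ factors through the map $\partial$ in the fiber sequence
$$\Omega\mathcal B^\simeq\to\Omega\,\mathrm{Sp}^\simeq\xrightarrow{\partial}N\xrightarrow{j}\mathcal B^\simeq .$$
But $Le$ has the pointed section $\sigma:X\mapsto F(X\otimes-)$, so $\partial$ is null. This proves the claim.

Lemma 4 now gives a monoidal functor $\ast\to\mathcal B$ with value $F$. Free cocompletion and stabilization are monoidal left adjoints [HA, §§4.8.1–4.8.2], so it extends to a colimit-preserving monoidal functor $\mathrm{Sp}\to\mathcal B$. The extension sends $\mathbb S$ to $F$, so its underlying functor is $\sigma$. Thus $F\simeq e\sigma$ is monoidal, proving (3). ∎

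## 5. Conditions (2), (4) and (5) are equivalent

### Maps into tensor powers

Write $\mathrm{map}$ and $\mathrm{nat}$ for mapping spectra, and $\mathrm{Map}$ and $\mathrm{Nat}$ for mapping spaces. Below, $X$ is a variable spectrum.

**Lemma 5.** *For $P\in\mathsf S$ and $n\ge1$, the map*
$$\mathrm{map}_{\mathsf S}(P,\mathbf 1^{\otimes n})\to\mathrm{nat}(P\circ X,X^{\otimes n})$$
*is an equivalence.*

*Proof.* Both sides send colimits in $P$ to limits. The objects $\mathbf 1^{\otimes m}$, $m\geq 1$, generate $\mathsf S$ under colimits and shifts, so we may take $P=\mathbf 1^{\otimes m}$. The left side is then $\bigoplus_{\Sigma_n}\mathbb S$ if $m=n$, and zero otherwise.

Direct sum $\mathrm{Sp}^k\to\mathrm{Sp}$ is both left and right adjoint to the diagonal. This gives two expressions for $\mathrm{nat}(X^{\otimes m},X^{\otimes n})$:
$$\bigoplus_{f:\underline n\to\underline m}\mathrm{nat}\Big(\bigotimes_{i=1}^m X_i,\bigotimes_{j=1}^n X_{f(j)}\Big)
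\quad\text{and}\quad
\bigoplus_{g:\underline m\to\underline n}\mathrm{nat}\Big(\bigotimes_{i=1}^m X_{g(i)},\bigotimes_{j=1}^n X_j\Big).$$

Suppose one functor is independent of a variable and another vanishes when that variable is zero. Then the mapping spectra between them vanish in both directions, because dropping a variable and inserting zero are adjoint on both sides. So only surjective $f$ and $g$ contribute, and we get zero if $m\ne n$.

If $m=n$, each bijection contributes one copy of $\mathbb S$, since functors preserving colimits in each variable are determined by their value at $(\mathbb S,\dots,\mathbb S)$. That copy is generated by the corresponding permutation of tensor factors, as required. ∎

**Proposition 6.** *The following data are equivalent:*

- *a cooperad map $\phi:Q\to C$;*
- *a coalgebra structure on $\mathbf 1\in\mathcal R$;*
- *a coalgebra structure on $L\in\mathrm{Fun}(\mathcal A,\mathrm{Sp})$;*
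- *a coalgebra structure on $V\in\mathrm{Fun}(\mathcal D,\mathrm{Sp})$.*

*Proof.* The first two agree by (B) and (E). For the others, consider the monoidal functors
$$\mathcal R\xrightarrow{M\mapsto M\circ_{\mathcal O}-}\mathrm{Fun}(\mathcal A,\mathrm{Sp})\xleftarrow{K^*}\mathrm{Fun}(\mathcal D,\mathrm{Sp}).$$
They send $\mathbf 1$ and $V$ to $L$.

A coalgebra structure on an object $x$ is an algebra structure in the full suboperad on $x$ of the opposite category. The operation spaces of that suboperad are $\mathrm{Map}(x,x^{\otimes n})$ for $n\geq1$. So it suffices to show that the top maps below are equivalences:
$$\begin{array}{ccccc}
\mathrm{Map}_{\mathcal R}(\mathbf 1,\mathbf 1^{\otimes n})&\to&\mathrm{Nat}(L,L^{\otimes n})&\leftarrow&\mathrm{Nat}(V,V^{\otimes n})\\
\downarrow&&\downarrow&&\downarrow\\
\mathrm{Map}_{\mathsf S}(Q,\mathbf 1^{\otimes n})&\to&\mathrm{Nat}(Q\circ X,X^{\otimes n})&=&\mathrm{Nat}(Q\circ X,X^{\otimes n}).
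\end{array}$$

The vertical maps respectively apply $-\circ_{\mathcal O}\mathbf 1$, evaluate on trivial algebras, and evaluate on cofree objects. Each then composes with the $n$-th tensor power of the counit. The diagram commutes by (2.1) and (B).

The vertical maps are the equivalences given by the three adjunctions with left adjoints $-\circ_{\mathcal O}\mathbf 1$, $L$ and $V$. The bottom left map is an equivalence by Lemma 5. ∎

Fix such data. The coalgebra $\mathbf 1\in\mathcal R$ makes $L=\mathbf 1\circ_{\mathcal O}-$ a coalgebra over every base. So $L$ has Künneth maps over every base, compatible with base change.

**Lemma 7.** *If $\phi$ is an equivalence, then $\kappa$ is an equivalence on pairs of trivial algebras over every base. Conversely, if $\kappa$ is an equivalence on pairs of trivial algebras in $\mathrm{Sp}$, then $\phi$ is an equivalence.*

*Proof.* Applying $-\circ_{\mathcal O}\mathbf 1$ makes $Q$ a coalgebra in $(\mathsf S,\otimes)$. Write $\Delta_{p,q}:Q_{p+q}\to Q_p\otimes Q_q$, for $p,q\geq1$, for the components of its comultiplication.

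By (B) and (E), the composite $Q\xrightarrow{\phi}C\to\mathbf 1^{\otimes n}$ is adjoint to the $n$-fold comultiplication of $\mathbf 1$. So $\phi_n$ is the component $Q_n\to Q_1^{\otimes n}=\mathbb S$ of the $n$-fold comultiplication of $Q$. Thus $\phi_1=\mathrm{id}$, and coassociativity gives
$$\phi_{p+q}\simeq(\phi_p\otimes\phi_q)\Delta_{p,q}.$$
By induction, $\phi$ is an equivalence exactly when all the $\Delta_{p,q}$ are.

By (2.1), the source of $\kappa_{\mathrm{triv}X,\mathrm{triv}Y}$ is
$$Q\circ(X\oplus Y)=(Q\circ X)\oplus(Q\circ Y)\oplus\bigoplus_{p,q\ge1}(Q_{p+q}\otimes X^{\otimes p}\otimes Y^{\otimes q})_{h(\Sigma_p\times\Sigma_q)}.$$
The third component of $\kappa$ comultiplies and then retains the terms with every $X$ on the left and every $Y$ on the right. So $\kappa$ is the direct sum of the identities of $Q\circ X$ and $Q\circ Y$ and the maps
$$(\Delta_{p,q}\otimes X^{\otimes p}\otimes Y^{\otimes q})_{h(\Sigma_p\times\Sigma_q)}.$$
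These are equivalences if the $\Delta_{p,q}$ are. Conversely, for $X=\mathbb S^{\oplus p}$ and $Y=\mathbb S^{\oplus q}$, the displayed map has $\Delta_{p,q}$ as a direct summand, indexed by the free orbit in which each sphere is used once. ∎

Since $K\,\mathrm{triv}$ is the cofree functor and preserves products, the Künneth map of $V$ on cofree objects is the Künneth map of $L$ on trivial algebras.

### Each of (4) and (5) implies (2)

Under (4), the smash product on $\mathcal A$ is associative by §4. Under (5), the smash product on $\mathcal D$ is associative because $V$ is conservative and sends associators to equivalences.

In either case, Lemma 2 gives a coalgebra structure on $L$ or $V$ whose Künneth map is an equivalence. Proposition 6 gives a cooperad map $\phi:Q\to C$, and Lemma 7 shows that it is an equivalence.

### (2) implies (5)

Choose an equivalence $\phi$ and give $V$ the corresponding coalgebra structure. By Lemma 7, $\kappa$ is an equivalence on cofree objects.

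Let $M\to M^\bullet$ and $N\to N^\bullet$ be the canonical cofree resolutions of objects of $\mathcal D$. They are limit diagrams that split after applying $V$. Then $M\times N\simeq\mathrm{Tot}(M^\bullet\times N^\bullet)$, and $\kappa$ gives
$$V(M^\bullet\times N^\bullet)\simeq VM^\bullet\oplus VN^\bullet\oplus(VM^\bullet\otimes VN^\bullet).$$
The right side is split, with totalization $VM\oplus VN\oplus(VM\otimes VN)$. By Barr–Beck, $V$ therefore preserves the totalization of $M^\bullet\times N^\bullet$. So $\kappa_{M,N}$ is a totalization of equivalences, and Lemma 2 gives (5).

### (2) implies (4)

Again choose an equivalence $\phi$. Consider the base of filtered spectra $X_0\to X_1\to\cdots$ under Day convolution. The colimit and the associated graded are base changes, and the latter is conservative.

On filtered spectra with $X_0=0$, the colimit functor commutes with the action of $\mathsf S$. It has the fully faithful right adjoint
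$$X\mapsto(0\to X=X=\cdots).$$
By (D), this adjunction lifts to $\mathcal O$-algebras. Thus every $A\in\mathcal A$ is the colimit of a filtered algebra $\tilde A$ whose associated graded is concentrated in weight one. By Lemma 3(b), $\mathrm{gr}\,\tilde A$ is trivial.

For $A,B\in\mathcal A$, Lemma 7 now shows that
$$\mathrm{gr}\,\kappa_{\tilde A,\tilde B}\simeq\kappa_{\mathrm{gr}\tilde A,\,\mathrm{gr}\tilde B}$$
is an equivalence. Hence so are $\kappa_{\tilde A,\tilde B}$ and its colimit $\kappa_{A,B}$. Lemma 2 gives (4).

Together with (A) and §4, this proves that all six conditions are equivalent. The last assertion of the theorem is Step 2 of §4. ∎
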